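\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{geometry}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}

\title{The Lyusternik region near the equality case and the classification of fractional Brunn--Minkowski inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
Bobkov, Madiman and Wang conjectured a Brunn--Minkowski inequality for every fractional partition, and Barthe and Madiman asked which set functions arise as volumes of Minkowski subset sums of compact sets. We solve the second problem near the equality case, in the limit of large dimension. In an explicit neighborhood of any positive additive set function, the closure of the set of functions $S\mapsto|\sum_{i\in S}A_i|^{1/n}$ is exactly the cone of superadditive functions. Hence every dimension-free linear inequality for these quantities that is an equality for homothetic convex bodies follows from the Brunn--Minkowski inequality for two sets. In particular, the conjectured inequality holds in all dimensions if and only if the fractional partition is an average of ordinary partitions. Every other fractional partition has counterexamples, in an explicit dimension, that are arbitrarily close to a cube. For Minkowski averages we show that $|A(k)|\leq|A(l)|$ holds for all compact sets in all dimensions if and only if $k$ divides $l$.
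\end{abstract}
\textbf{Classification Code.} 52A40, 11B30

\section{Introduction}

\noindent The basic lower bound for the volume of a sumset is the inequality of Brunn and Minkowski, which Lyusternik extended from convex bodies to compact sets. We write $|A|$ for the Lebesgue measure of $A\subset\R^n$.

\begin{theorem}[The Brunn--Minkowski--Lyusternik (BML) inequality \cite{Lus}]\label{BML}
If $A$ and $B$ are non-empty compact sets in $\R^n$, then
\begin{equation*}
|A+B|^{\frac1n}\geq|A|^{\frac1n}+|B|^{\frac1n}.
\end{equation*}
\end{theorem}

Equality holds for homothetic convex bodies. We refer to \cite{Gardner} for the history of the inequality. Given non-empty compact sets $A_1,\dots,A_m$ and a non-empty $S\subset[m]:=\{1,\dots,m\}$, put $A_S:=\sum_{i\in S}A_i$. Theorem \ref{BML} says that $S\mapsto|A_S|^{1/n}$ is superadditive. This paper is about what else can be said of this function. The question has come up in several forms.

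\textbf{1. The fractional Brunn--Minkowski conjecture:} Bobkov, Madiman and Wang \cite{BMW} conjectured that
\begin{equation}\label{FBM}
|A_{[m]}|^{\frac1n}\geq\sum_{S\in\mathcal G}\beta(S)|A_S|^{\frac1n}
\end{equation}
for every fractional partition $(\mathcal G,\beta)$ of $[m]$ (see Section \ref{notation}), and they proved it for convex sets. Barthe and Madiman \cite{BM} proved \eqref{FBM} for $n=1$. They also showed that it holds in every dimension if the exponents $1/n$ are removed, and Meyer \cite{Meyer} studied the equality conditions of that inequality. The conjecture itself is false. Counterexamples were found in dimensions $n\geq12$ by Fradelizi, Madiman, Marsiglietti and Zvavitch \cite{FMMZ1,FMMZ2}, and in dimensions $n\geq7$ by Fradelizi, L\'angi and Zvavitch \cite{FLZ}. These examples concern the leave-one-out partition, and they are built from lower dimensional convex sets. They do not tell us whether some other fractional partition gives a new inequality, or whether \eqref{FBM} survives for sets that are nearly convex.

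\textbf{2. The Lyusternik region:} Barthe and Madiman \cite{BM} called the set of all functions $S\mapsto|A_S|$ the Lyusternik region. To know this region is to know all volume inequalities for subset sums. They determined it for $m=2$, where Theorem \ref{BML} is the only constraint, and asked for a description when $m\geq3$.

\textbf{3. The volume of Minkowski averages:} Let $A(k):=\frac1k(A+\dots+A)$, with $k$ summands. The leave-one-out case of \eqref{FBM} would imply that $|A(k)|$ is non-decreasing in $k$. For each $k\geq2$ there are sets in high dimension with $|A(k)|>|A(k+1)|$ \cite{FMMZ2}. On the other hand, monotonicity holds for star-shaped sets once $k\geq(n-1)(n-2)$ \cite{FLZ}. See \cite{FMMSZ} for a recent account.

\textbf{4. The analogy with entropy power:} The entropy power of sums of independent random vectors is fractionally superadditive in every dimension. This was proved for the leave-one-out partition in \cite{ABBN} and for all fractional partitions in \cite{MG}. It was a main reason to believe \eqref{FBM}.

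\medskip
We will show that, near the equality case and in high dimension, superadditivity is the only constraint. To compare different dimensions we take $n$-th roots in the Lyusternik region. Let
\begin{equation*}
\mathcal R_n(m):=\left\{\left(|A_S|^{\frac1n}\right)_{\varnothing\neq S\subset[m]}:A_1,\dots,A_m\subset\R^n\text{ non-empty and compact}\right\},
\end{equation*}
and let $\mathcal R(m)$ be the closure of $\bigcup_n\mathcal R_n(m)$. Homothetic convex bodies give the additive functions $\lambda(S)=\sum_{i\in S}\lambda_i$ with all $\lambda_i>0$.

\begin{theorem}\label{region}
Let $m\geq2$ and $\lambda_1,\dots,\lambda_m>0$, and put
\begin{equation*}
\varepsilon:=\frac{(\min_i\lambda_i)^2}{100\,\lambda([m])}.
\end{equation*}
Let $v$ be a set function with $\|v-\lambda\|_\infty\leq\varepsilon$.
\begin{enumerate}
\item We have $v\in\mathcal R(m)$ if and only if $v$ is superadditive.
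\item If $v$ is strictly superadditive and $\|v-\lambda\|_\infty<\varepsilon$, then for every sufficiently large $n$ there are star-shaped compact sets $A_1,\dots,A_m\subset\R^n$ with $|A_S|^{1/n}=v(S)$ for all $S$.
\end{enumerate}
\end{theorem}

When all $\lambda_i=1$ the neighborhood has radius $1/(100m)$. This order is the right one: for $m\geq4$, the first statement is false with radius $2/m$ (Section \ref{radius}). Theorem \ref{region} identifies all the sharp linear inequalities.

\begin{corollary}\label{linear}
Let $\alpha(S)$ be real numbers such that $\sum_S\alpha(S)|A_S|^{1/n}=0$ for some homothetic convex bodies $A_1,\dots,A_m$. The inequality
\begin{equation*}
\sum_{\varnothing\neq S\subset[m]}\alpha(S)|A_S|^{\frac1n}\geq0
\end{equation*}
holds for all non-empty compact sets in all dimensions if and only if it is a non-negative combination of the BML inequalities $|A_{S\cup T}|^{1/n}-|A_S|^{1/n}-|A_T|^{1/n}\geq0$ with $S\cap T=\varnothing$.
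\end{corollary}

Next we decide, for each fractional partition, whether \eqref{FBM} holds in all dimensions. A second construction gives counterexamples that are almost convex, together with a bound on the dimension. Let $Q_n:=[-1,1]^n$.

\begin{theorem}\label{classification}
Let $(\mathcal G,\beta)$ be a fractional partition of $[m]$. Inequality \eqref{FBM} holds for all non-empty compact sets in all dimensions if and only if $\beta$ is a convex combination of ordinary partitions.

More precisely, suppose that $\beta$ is at $\ell^1$-distance $\kappa>0$ from the convex hull of the partitions, and let
\begin{equation*}
n\geq2000\,m^2\left(m^2+\max\{0,\log(1/\kappa)\}\right).
\end{equation*}
Then for every $\delta\in(0,1]$, inequality \eqref{FBM} fails for some compact sets with $(1-\delta)Q_n\subset A_i\subset Q_n$.
\end{theorem}

Thus none of the new inequalities proposed in \cite{BMW} is valid in all dimensions, even near a convex body. For every extreme fractional partition that is not a partition, dimension $2000m^4$ suffices (Section \ref{examples}). The same construction applies when all the summands are equal.

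\begin{theorem}\label{averages}
Let $m\geq2$ and $n\geq2000m^4$. Let $d_1,\dots,d_m\in[0,1]$ satisfy $d_{k+l}\leq d_k+d_l$ whenever $k+l\leq m$. There are numbers $e_k$ with $|e_k-d_k|\leq m\exp(-n/(1000m^2))$ such that, for every $\delta\in(0,1]$, some compact set $A$ with $(1-\delta)Q_n\subset A\subset Q_n$ satisfies
\begin{equation*}
|A(k)|=\left(1-\frac{\delta e_k}{2k}\right)|Q_n|\qquad(1\leq k\leq m).
\end{equation*}
Consequently:
\begin{enumerate}
\item The inequality $|A(k)|\leq|A(l)|$ holds for all compact sets in all dimensions if and only if $k$ divides $l$.
\item For each $k\geq2$, the numbers $|A(k)|,|A(k+1)|,\dots,|A(2k-1)|$ can occur in any prescribed strict order.
\end{enumerate}
\end{theorem}

All of these results concern high dimensions. They do not decide whether \eqref{FBM} holds in dimensions $2\leq n\leq6$, and they do not describe $\mathcal R(m)$ far from the additive functions.

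\section{Notation and definitions}\label{notation}

Throughout, $m\geq2$, and $\#S$ is the cardinality of a finite set $S$. A \textit{set function} is a real function on the non-empty subsets of $[m]$. It is \textit{superadditive} if $v(S\cup T)\geq v(S)+v(T)$ for all disjoint non-empty $S$ and $T$. It is \textit{strictly superadditive} if all these inequalities are strict, and \textit{subadditive} if $-v$ is superadditive. The Euclidean norm is written $\|\cdot\|$, and the coordinates of $x\in\R^N$ are written $x(\omega)$, $\omega\in[N]$.

\begin{definition}
A \textit{fractional partition} $(\mathcal G,\beta)$ of $[m]$ is a set function $\beta\geq0$, with support $\mathcal G$, such that $\sum_{S\ni i}\beta(S)=1$ for each $i\in[m]$. An ordinary partition is identified with the indicator function of its set of blocks. The convex hull of the ordinary partitions is denoted by $\mathcal P_m$.
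\end{definition}

Summing over $i$ shows that a fractional partition satisfies $\sum_S\beta(S)\#S=m$, and so $\sum_S\beta(S)\leq m$. Both of our constructions use the following terminology.

\begin{definition}
A \textit{piece} is a pair $p=(i,S)$ with $i\in S\subset[m]$. The \textit{group} of $S$ consists of the pieces $(i,S)$ with $i\in S$. A \textit{selection} is a list $\sigma=(p_1,\dots,p_k)$ of pieces, where $1\leq k\leq m$ and repetitions are allowed. Let $g(\sigma)$ be the number of groups whose members do not all occur equally often in $\sigma$. We say that $\sigma$ is \textit{balanced} if $g(\sigma)=0$, that is, if it can be split into complete groups.
\end{definition}

There are $m2^{m-1}$ pieces, so there are at most $4^{m^2}$ selections. A \textit{selection for $T$} is one of the form $((i,S_i))_{i\in T}$, where $S_i$ need not be contained in $T$. Such a selection is balanced exactly when it consists of the groups of the blocks of a partition of $T$.

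\section{Initial observations}\label{initial}

We first describe the idea. The set $A_i$ will contain one part for each piece $(i,S)$, and this part is meant to be used in the sum $A_S$. A point of $A_T$ uses one part from each $A_i$ with $i\in T$, so it comes from a selection for $T$. We distort each part by a vector $\xi_p$, in such a way that the distortions cancel over each complete group and in no other way. In high dimension a sum whose distortions do not cancel contributes little to the volume. Only the balanced selections remain. These correspond to partitions, and superadditivity is precisely the condition that controls them.

Using a union of convex sets whose shapes complement each other goes back to the counterexamples in \cite{FMMZ1,FLZ}. The following lemma lets us do this for all subsets at once. Its proof is the usual lower tail estimate for random sign projections, as in \cite{Ach}.

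\begin{lemma}\label{signs}
Let $N\geq70m^2$. There are vectors $\xi_p\in[-1,1]^N$, one for each piece $p$, with the following properties.
\begin{enumerate}
\item For each piece $p$, $\sum_\omega\xi_p(\omega)=0$.
\item For each non-empty $S\subset[m]$, $\sum_{i\in S}\xi_{(i,S)}=0$.
\item For each selection $\sigma=(p_1,\dots,p_k)$, the vector $\Xi_\sigma:=\xi_{p_1}+\dots+\xi_{p_k}$ satisfies
\begin{equation*}
\|\Xi_\sigma\|^2\geq\frac{g(\sigma)N}{5}.
\end{equation*}
\end{enumerate}
\end{lemma}

\begin{proof}
Order each group cyclically, and let $p^+$ and $p^-$ be the successor and the predecessor of $p$ in its group. Put $M:=\lfloor N/2\rfloor\geq35m^2$. Choose independent uniform signs $\eta_p(\omega)\in\{-1,1\}$ for all pieces $p$ and all $\omega\in[M]$. Extend them by $\eta_p(M+\omega):=-\eta_p(\omega)$, and by $\eta_p(N):=0$ if $N$ is odd. Define
\begin{equation*}
\xi_p:=\tfrac12(\eta_p-\eta_{p^+}).
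\end{equation*}
The first two properties hold for every choice of signs.

Fix a selection $\sigma$ with $g(\sigma)\geq1$. Let $c_p$ be the number of times $p$ occurs in $\sigma$, and let $b_p:=c_p-c_{p^-}$. Then $\Xi_\sigma=\frac12\sum_pb_p\eta_p$. On a group where $c_p$ is not constant, at least two of the integers $b_p$ are non-zero. Therefore $\|b\|^2\geq2g(\sigma)$. The random variables
\begin{equation*}
Z_\omega:=\frac{1}{\|b\|^2}\Big(\sum_pb_p\eta_p(\omega)\Big)^2,\qquad\omega\in[M],
\end{equation*}
are independent, with $\mathbb EZ_\omega=1$ and $\mathbb EZ_\omega^2\leq3$. For $t>0$ this gives $\mathbb Ee^{-tZ_\omega}\leq1-t+\frac32t^2\leq e^{-t+3t^2/2}$. Markov's inequality with $t=1/6$ now yields
\begin{equation*}
\mathbb P\Big(\sum_{\omega\in[M]}Z_\omega\leq\frac M2\Big)\leq e^{-M/24}<4^{-m^2}.
\end{equation*}
So there is a choice of signs with $\sum_\omega Z_\omega>M/2$ for every unbalanced selection. For this choice,
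\begin{equation*}
\|\Xi_\sigma\|^2=\frac{\|b\|^2}{2}\sum_{\omega\in[M]}Z_\omega\geq\frac{g(\sigma)M}{2}\geq\frac{g(\sigma)N}{5}.\qedhere
\end{equation*}
\end{proof}

\section{Proof of Theorem \ref{region}}

Write $\lambda_*:=\min_i\lambda_i$ and $\Lambda:=\lambda([m])$, so that $\varepsilon=\lambda_*^2/(100\Lambda)\leq\lambda_*/100$. Let $n\geq70m^2$, and take the vectors of Lemma \ref{signs} with $N=n$. Given a set function $v$ with $\|v-\lambda\|_\infty\leq\varepsilon$, define for each piece $p=(i,S)$
\begin{equation*}
\ell_p:=\frac{\lambda_i\,v(S)}{\lambda(S)},\qquad B_p:=\prod_{\omega=1}^n\big[0,\ell_p+a\xi_p(\omega)\big],\qquad\text{where }a:=0.9\lambda_*.
\end{equation*}
Since $0.99\lambda_i\leq\ell_p\leq1.01\lambda_i$, all the side lengths are positive. Our sets are
\begin{equation}\label{boxes}
A_i:=\bigcup_{S\ni i}B_{(i,S)}.
\end{equation}
They are compact and star-shaped with respect to the origin.

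\begin{lemma}\label{boxlemma}
If $v$ is superadditive, then for every non-empty $T\subset[m]$ the sets \eqref{boxes} satisfy
\begin{equation*}
v(T)\leq|A_T|^{\frac1n}\leq2^{m^2/n}\,v(T).
\end{equation*}
\end{lemma}

\begin{proof}
The set $A_T$ is the union, over the selections $\sigma$ for $T$, of the boxes
\begin{equation*}
B_\sigma:=\sum_{p\in\sigma}B_p=\prod_{\omega=1}^n\big[0,L_\sigma+a\Xi_\sigma(\omega)\big],\qquad L_\sigma:=\sum_{p\in\sigma}\ell_p.
\end{equation*}
If $\sigma$ is the group of $T$, then $B_\sigma$ is a cube of side $v(T)$. This proves the lower bound. There are at most $2^{m^2}$ selections for $T$, so the upper bound will follow once we show that $|B_\sigma|^{1/n}\leq v(T)$ for each of them.

If $\sigma$ is balanced, then it comes from a partition $P$ of $T$, and $B_\sigma$ is a cube of side $\sum_{S\in P}v(S)\leq v(T)$.

Suppose now that $g:=g(\sigma)\geq1$, and write $L=L_\sigma$. The complete groups in $\sigma$ partition a subset $T_0\subset T$. By superadditivity they contribute at most $\lambda(T_0)+\varepsilon$ to $L$. Each of the $g$ incomplete groups occurs as $\{(i,S):i\in J\}$ for some $\varnothing\neq J\subsetneq S$, and it contributes
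\begin{equation*}
\frac{\lambda(J)}{\lambda(S)}\,v(S)\leq\lambda(J)+\varepsilon.
\end{equation*}
These sets $J$ partition $T\setminus T_0$. Hence
\begin{equation}\label{Lbound}
L\leq\lambda(T)+(g+1)\varepsilon\leq v(T)+3g\varepsilon.
\end{equation}

We also have $|a\Xi_\sigma(\omega)|\leq a\,\#T<L$. Apply the inequality $\log(1+x)\leq x-x^2/4$, valid for $|x|<1$, to $x=a\Xi_\sigma(\omega)/L$. By the first and third properties in Lemma \ref{signs},
\begin{equation*}
\frac1n\log|B_\sigma|\leq\log L-\frac{a^2\|\Xi_\sigma\|^2}{4nL^2}\leq\log L-u,\qquad u:=\frac{a^2g}{20L^2}.
\end{equation*}
Since $g\leq\#T$ and $L\geq a\,\#T$, we have $u\leq1/20$, and so $e^{-u}\leq1-0.9u$. Using $L\leq1.01\Lambda$, we find that
\begin{equation*}
|B_\sigma|^{\frac1n}\leq L-\frac{0.9\,a^2g}{20L}\leq L-\frac{0.729\,\lambda_*^2\,g}{20.2\,\Lambda}\leq L-3g\varepsilon.
\end{equation*}
By \eqref{Lbound} the right side is at most $v(T)$.
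\end{proof}

\begin{proof}[Proof of Theorem \ref{region}]
By Theorem \ref{BML} every element of $\mathcal R_n(m)$ is superadditive, and this property passes to limits. The converse follows by letting $n\to\infty$ in Lemma \ref{boxlemma}. This proves the first statement.

For the second, choose $\theta>0$ so small that every $w$ in the cube $K:=\{w:\|w-v\|_\infty\leq\theta\}$ is superadditive and satisfies $\|w-\lambda\|_\infty\leq\varepsilon$. Let $R_n(w)$ be the set function $(|A_S|^{1/n})_S$ of the sets \eqref{boxes} built from $w$, with the vectors $\xi_p$ held fixed. The volume of a finite union of boxes with a vertex at the origin is a continuous function of their side lengths, so $R_n$ is continuous on $K$. By Lemma \ref{boxlemma}, for all large $n$ we have $\|R_n(w)-w\|_\infty\leq\theta$ on $K$. Then $w\mapsto v+w-R_n(w)$ maps $K$ into itself. Brouwer's theorem gives a fixed point $w$, and it satisfies $R_n(w)=v$.
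\end{proof}

\begin{proof}[Proof of Corollary \ref{linear}]
One direction is Theorem \ref{BML}. For the other, suppose that the inequality holds in all dimensions. Then $\langle\alpha,v\rangle\geq0$ for all $v\in\mathcal R(m)$. By assumption $\langle\alpha,\lambda\rangle=0$ for some additive $\lambda$ with all $\lambda_i>0$. Let $w$ be any superadditive set function. For small $t>0$, Theorem \ref{region} gives $\lambda+tw\in\mathcal R(m)$, and therefore $\langle\alpha,w\rangle\geq0$. So $\alpha$ is non-negative on the polyhedral cone defined by the inequalities $w(S\cup T)-w(S)-w(T)\geq0$. By Farkas' lemma it is a non-negative combination of them.
\end{proof}

\section{Proof of Theorems \ref{classification} and \ref{averages}}

The sets \eqref{boxes} need not be close to convex, and the error in Lemma \ref{boxlemma} decays only like $1/n$. We now use the same vectors to make a shallow dent in one facet of a cube. Adding such sets amounts to taking the infimal convolution of the depths of the dents. This correspondence is familiar from work on the stability of the BML inequality; see \cite{HST}.

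Let $n\geq2000m^4$ and $N:=n-1$. Put $F:=[-1,1]^N$, and take the vectors of Lemma \ref{signs}. For each piece $p$ define a continuous map $\phi_p:F\to F$ by
\begin{equation*}
\phi_p(y)(\omega):=y(\omega)+\xi_p(\omega)\big(1-|y(\omega)|\big).
\end{equation*}
The second property in Lemma \ref{signs} gives
\begin{equation}\label{cancel}
\sum_{i\in S}\phi_{(i,S)}(y)=(\#S)\,y\qquad(y\in F).
\end{equation}
On most of $F$ there are essentially no other identities of this kind. To state this, set
\begin{equation*}
\rho:=\exp\left(-\frac{n}{1000m^2}\right).
\end{equation*}

\begin{lemma}\label{bulk}
There is a compact set $G\subset F$ with $|F\setminus G|\leq\rho|F|$ and the following property. If $(p_1,\dots,p_k)$ is a selection, and $y,y_1,\dots,y_k\in G$ satisfy
\begin{equation}\label{identity}
ky=\phi_{p_1}(y_1)+\dots+\phi_{p_k}(y_k),
\end{equation}
then the selection is balanced.
\end{lemma}

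\begin{proof}
For an unbalanced selection $\sigma$, put $\tau_\sigma:=\|\Xi_\sigma\|^2/(7m)$. Let $G$ be the set of $y\in F$ such that
\begin{equation}\label{tests}
|\langle y,\Xi_\sigma\rangle|\leq\tau_\sigma\qquad\text{and}\qquad\Big|\sum_\omega\xi_p(\omega)\,\Xi_\sigma(\omega)\big(\tfrac12-|y(\omega)|\big)\Big|\leq\tau_\sigma
\end{equation}
for every unbalanced $\sigma$ and every piece $p$ that occurs in $\sigma$. This set is compact.

If $y$ is uniformly distributed on $F$, then each sum in \eqref{tests} has independent terms of mean zero, and the term with index $\omega$ is bounded in absolute value by $|\Xi_\sigma(\omega)|$. By Hoeffding's inequality \cite{Hoe} and Lemma \ref{signs}, each condition fails with probability at most
\begin{equation*}
2\exp\left(-\frac{\tau_\sigma^2}{2\|\Xi_\sigma\|^2}\right)=2\exp\left(-\frac{\|\Xi_\sigma\|^2}{98m^2}\right)\leq2\exp\left(-\frac{N}{490m^2}\right).
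\end{equation*}
There are at most $(m+1)4^{m^2}$ conditions, and $2(m+1)4^{m^2}\leq e^{2m^2}$. Since $N\geq0.99n$ and $2m^2\leq n/(1000m^2)$,
\begin{equation*}
\frac{|F\setminus G|}{|F|}\leq\exp\left(\frac{n}{1000m^2}-\frac{n}{495m^2}\right)\leq\rho.
\end{equation*}

Suppose that \eqref{identity} holds for an unbalanced $\sigma=(p_1,\dots,p_k)$, and take the inner product with $\Xi_\sigma$. The left side gives at most $k\tau_\sigma$. The right side gives
\begin{equation*}
\sum_{j=1}^k\langle y_j,\Xi_\sigma\rangle+\frac12\|\Xi_\sigma\|^2+\sum_{j=1}^k\sum_\omega\xi_{p_j}(\omega)\,\Xi_\sigma(\omega)\big(\tfrac12-|y_j(\omega)|\big)\geq\frac12\|\Xi_\sigma\|^2-2k\tau_\sigma.
\end{equation*}
Hence $\frac12\|\Xi_\sigma\|^2\leq3m\tau_\sigma=\frac37\|\Xi_\sigma\|^2$. This is impossible because $\Xi_\sigma\neq0$.
\end{proof}

\begin{proposition}\label{dents}
Let $n\geq2000m^4$, and let $d$ be a subadditive set function with values in $[0,1]$. There is a set function $e$ with $\|e-d\|_\infty\leq m\rho$ such that, for every $\delta\in(0,1]$, some compact sets $A_1,\dots,A_m$ with $(1-\delta)Q_n\subset A_i\subset Q_n$ satisfy
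\begin{equation}\label{dentvolume}
|A_T|=(2\,\#T)^n\left(1-\frac{\delta\,e(T)}{2\,\#T}\right)\qquad(\varnothing\neq T\subset[m]).
\end{equation}
\end{proposition}

\begin{proof}
Define $f_i:F\to[0,1]$ by
\begin{equation*}
f_i(x):=\min\left(\{1\}\cup\left\{\frac{d(S)}{\#S}:S\ni i\text{ and }x\in\phi_{(i,S)}(G)\right\}\right).
\end{equation*}
This function takes finitely many values, and it is lower semicontinuous because the sets $\phi_p(G)$ are compact. Therefore
\begin{equation*}
A_i:=\{(x,t)\in F\times\R:-1\leq t\leq1-\delta f_i(x)\}
\end{equation*}
is a compact set between $(1-\delta)Q_n$ and $Q_n$. If $\#T=k$, then
\begin{equation*}
A_T=\{(x,t)\in kF\times\R:-k\leq t\leq k-\delta f_T(x)\},
\end{equation*}
where
\begin{equation*}
f_T(x):=\min\Big\{\sum_{i\in T}f_i(x_i):x_i\in F,\ \sum_{i\in T}x_i=x\Big\}.
\end{equation*}
So \eqref{dentvolume} holds when $e(T)$ is the mean value of $f_T$ on $kF$, a number that does not depend on $\delta$. We will show that $f_T=d(T)$ on $kG$. Since $|f_T-d(T)|\leq m$ everywhere, Lemma \ref{bulk} then gives $|e(T)-d(T)|\leq m\rho$.

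Let $y\in G$. By \eqref{cancel}, the points $x_i=\phi_{(i,T)}(y)$ add up to $ky$, and they satisfy $f_i(x_i)\leq d(T)/k$. Hence $f_T(ky)\leq d(T)$.

For the reverse inequality, consider any representation $ky=\sum_{i\in T}x_i$ with $x_i\in F$. If $f_i(x_i)=1$ for some $i$, then $\sum_if_i(x_i)\geq1\geq d(T)$. Otherwise, for each $i\in T$ there are $S_i\ni i$ and $y_i\in G$ with
\begin{equation*}
x_i=\phi_{(i,S_i)}(y_i)\qquad\text{and}\qquad f_i(x_i)=\frac{d(S_i)}{\#S_i}.
\end{equation*}
By Lemma \ref{bulk} the selection $((i,S_i))_{i\in T}$ is balanced, so it comes from a partition $P$ of $T$. By subadditivity,
\begin{equation*}
\sum_{i\in T}f_i(x_i)=\sum_{S\in P}d(S)\geq d(T).\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
If $\beta\in\mathcal P_m$, then \eqref{FBM} is an average of inequalities that follow from Theorem \ref{BML}. Suppose that $\beta$ is at $\ell^1$-distance $\kappa>0$ from $\mathcal P_m$. By separation there is a set function $u$ with $\|u\|_\infty\leq1$ such that
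\begin{equation*}
\sum_S\beta(S)u(S)\geq\kappa+\sum_{S\in P}u(S)\qquad\text{for every partition }P\text{ of }[m].
\end{equation*}
Define
\begin{equation*}
d_0(S):=\frac{\#S-u(S)}{m+1},\qquad d(T):=\min\Big\{\sum_{S\in P}d_0(S):P\text{ is a partition of }T\Big\}.
\end{equation*}
Then $d$ is subadditive and $0\leq d\leq d_0\leq1$. Since $\sum_S\beta(S)\#S=m$, we have
\begin{equation*}
d([m])\geq\sum_S\beta(S)d_0(S)+\frac{\kappa}{m+1}\geq\sum_S\beta(S)d(S)+\frac{\kappa}{m+1}.
\end{equation*}
Apply Proposition \ref{dents} to $d$. The assumption on $n$ gives $\rho\leq e^{-2m^2}\kappa$. Using $\sum_S\beta(S)\leq m$ and $m(m+1)^2<e^{2m^2}$, we get
\begin{equation*}
\gamma:=e([m])-\sum_S\beta(S)e(S)\geq\frac{\kappa}{m+1}-m(m+1)\rho>0.
\end{equation*}
By \eqref{dentvolume}, $|A_T|^{1/n}=2\,\#T-\delta e(T)/n+O(\delta^2)$ as $\delta\to0$. It follows that
\begin{equation*}
\sum_S\beta(S)|A_S|^{\frac1n}-|A_{[m]}|^{\frac1n}=\frac{\gamma\delta}{n}+O(\delta^2),
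\end{equation*}
which is positive for all small $\delta>0$. The same sets also serve for every larger value of $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{averages}]
The set function $d(S):=d_{\#S}$ is subadditive. Let $f_i$ and $A_i$ be as in the proof of Proposition \ref{dents}, and put $A:=\bigcup_iA_i$. This is the dented cube defined by $f:=\min_if_i$. For $k\leq m$ and $x\in kF$, let $f^{(k)}(x)$ be the minimum of $f(x_1)+\dots+f(x_k)$ over all $x_1,\dots,x_k\in F$ with sum $x$. As before, the formula for $|A(k)|$ holds when $e_k$ is the mean value of $f^{(k)}$ on $kF$, and it is enough to show that $f^{(k)}=d_k$ on $kG$.

On $kG$ we have $f^{(k)}\leq f_{[k]}=d_k$. Conversely, let $ky=x_1+\dots+x_k$ with $y\in G$, and assume, as we may, that every $f(x_j)$ is less than $1$. Then $x_j\in\phi_{p_j}(G)$ and $f(x_j)=d(S_j)/\#S_j$ for some piece $p_j=(i_j,S_j)$. By Lemma \ref{bulk}, the selection $(p_1,\dots,p_k)$ splits into complete groups, possibly repeated. Their sizes $k_1,\dots,k_r$ add up to $k$, and
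\begin{equation*}
\sum_jf(x_j)=d_{k_1}+\dots+d_{k_r}\geq d_k.
\end{equation*}
This proves the main statement.

If $k$ divides $l$, then $A(k)\subset A(l)$. If it does not, take $m=\max\{k,l\}$, and let $d_j=0$ when $k$ divides $j$ and $d_j=1$ otherwise. This sequence is subadditive, with $d_k=0$ and $d_l=1$. For large $n$ we get $e_k/k<e_l/l$, so that $|A(k)|>|A(l)|$.

Finally, take $m=2k-1$ and distinct numbers $c_k,\dots,c_{2k-1}\in[0,1]$. Let $d_j=1$ for $j<k$, and $d_j=jc_j/(2k)$ for $j\geq k$. This sequence is subadditive, because $i+j\leq m$ forces $\min\{i,j\}<k$. For large $n$, the volumes $|A(k)|,\dots,|A(2k-1)|$ are ordered in the opposite way to the numbers $c_j$.
\end{proof}

\section{Appendix}

We show here that the neighborhood in Theorem \ref{region} has the right order of size, and we apply Theorem \ref{classification} to two families of fractional partitions.

\subsection{The size of the neighborhood}\label{radius}

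Away from the additive functions there is a further constraint. It is obtained by combining Theorem \ref{BML} with an inequality of Pl\"unnecke type, an idea that appears in Ruzsa's paper \cite{Ruzsa2}. We use the following theorem from \cite{Ruzsa1}. If $X,B,C$ are non-empty finite subsets of an abelian group, then some non-empty $X'\subset X$ satisfies
\begin{equation}\label{plunnecke}
\frac{\#(X'+B+C)}{\#X'}\leq\frac{\#(X+B)}{\#X}\cdot\frac{\#(X+C)}{\#X}.
\end{equation}

\begin{lemma}\label{PBM}
For non-empty compact sets $X,B,C\subset\R^n$,
\begin{equation*}
|X+B|^{\frac1n}|X+C|^{\frac1n}\geq|X|^{\frac1n}\left(|X|^{\frac1n}+|B+C|^{\frac1n}\right).
\end{equation*}
\end{lemma}

\begin{proof}
We may assume that $|X|>0$. For $h>0$ and a compact set $Y$, let $Y_h$ be the set of $z\in h\mathbb Z^n$ for which $z+[0,h]^n$ meets $Y$. Put $B_h^+:=B_h+\{0,h,2h\}^n$, and apply \eqref{plunnecke} to $X_h$, $B_h^+$ and $C_h$. The resulting set $X'\subset X_h$ satisfies
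\begin{equation*}
\big(X'+[0,h]^n\big)+B+C\subset X'+B_h^++C_h+[0,h]^n.
\end{equation*}
By Theorem \ref{BML} and $\#X'\leq\#X_h$, it follows that
\begin{equation*}
1+\frac{|B+C|^{\frac1n}}{(h^n\#X_h)^{\frac1n}}\leq\left(\frac{\#(X'+B_h^++C_h)}{\#X'}\right)^{\frac1n}\leq\left(\frac{\#(X_h+B_h^+)\,\#(X_h+C_h)}{(\#X_h)^2}\right)^{\frac1n}.
\end{equation*}
Now let $h\to0$. By compactness $h^n\#X_h\to|X|$, while the upper limits of $h^n\#(X_h+B_h^+)$ and $h^n\#(X_h+C_h)$ are at most $|X+B|$ and $|X+C|$.
\end{proof}

\begin{proposition}
Let $m\geq4$. Define $v(S)=\#S$ when $\#S$ is even, and $v(S)=\#S-2/m$ when $\#S$ is odd. Then $v$ is superadditive, but $v\notin\mathcal R(m)$.
\end{proposition}

\begin{proof}
If a disjoint union of two sets has odd cardinality, then so does one of the two sets. This gives superadditivity. Let $k$ be the even number in $\{m-3,m-2\}$. Choose $S$ with $\#S=k$, and distinct $i,j\notin S$. If $v\in\mathcal R(m)$, then Lemma \ref{PBM} with $X=A_S$, $B=A_i$ and $C=A_j$ gives $(k+1-2/m)^2\geq k(k+2)$ in the limit. Hence
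\begin{equation*}
\frac2m\leq k+1-\sqrt{k(k+2)}\leq\frac1{2k+1}\leq\frac1{2m-5},
\end{equation*}
which is false for $m\geq4$.
\end{proof}

\subsection{Extreme fractional partitions and sums of pairs}\label{examples}

\textbf{Extreme points:} Suppose that $\mathcal G$ contains no partition of $[m]$. Then every point of $\mathcal P_m$ has total weight at least $1$ outside $\mathcal G$. So $\kappa\geq1$, and \eqref{FBM} fails in every dimension $n\geq2000m^4$. This applies to each extreme point $\beta$ of the polytope of fractional partitions that is not itself a partition. Indeed, if a partition $P$ were contained in $\mathcal G$, then $(\beta-t\mathbf 1_P)/(1-t)$ would be a fractional partition for small $t>0$, and extremality would force $\beta=\mathbf 1_P$.

\textbf{Sums of pairs:} Suppose that $\beta$ is supported on sets with two elements. Then $\beta\in\mathcal P_m$ exactly when $\beta$ is a convex combination of perfect matchings. By Edmonds' description of the perfect matching polytope \cite{Edm} and Theorem \ref{classification}, the inequality
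\begin{equation*}
|A_1+\dots+A_m|^{\frac1n}\geq\sum_{i<j}\beta(\{i,j\})\,|A_i+A_j|^{\frac1n}
\end{equation*}
holds for all non-empty compact sets in all dimensions if and only if
\begin{equation*}
\sum_{\{i,j\}\subset U}\beta(\{i,j\})\leq\frac{\#U-1}{2}\qquad\text{for every }U\subset[m]\text{ of odd cardinality}.
\end{equation*}
The three-set counterexamples in \cite{FMMZ1,FLZ} correspond to the case $m=\#U=3$.

\end{document}
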